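\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Kee}{\mathbb{K}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ev}{{\bar 0}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Restricted double extensions: a short proof]{A short proof of the double extension theorem for restricted Lie (super)algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benayadi, Bouarroudj and Hajli found conditions under which the $p$-structure of a restricted Lie (super)algebra with a non-degenerate invariant symmetric bilinear form extends to a double extension, and they proved a converse. We give a short proof of both results, treating all their characteristics and parities at once.

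Modulo the new central element, the identities to be verified are the hypotheses themselves. Each identity therefore holds up to a skew operator of rank at most one. Such an operator is automatically zero, except in two cases, and each of these is settled by evaluating one scalar.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{NIS-superalgebras}
Write $|u|$ for the parity of a homogeneous vector, operator or form $u$. A homogeneous non-degenerate bilinear form $\sB$ on a Lie superalgebra is a \textit{NIS} if it is symmetric and invariant:
\[
\sB(u,v)=(-1)^{|u||v|}\sB(v,u),\qquad \sB([u,v],w)=\sB(u,[v,w]).
\]
A Lie (super)algebra with such a form is a \textit{NIS-(super)algebra}. It is \textit{irreducible} if it is not the direct sum of two non-zero orthogonal ideals.

\subsection{Double extensions in general}
From a NIS-algebra $\fa$ and a derivation $\sD$ that leaves the form invariant, Medina and Revoy \cite{MR} built a larger NIS-algebra
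\[
\fg=\Kee x\oplus\fa\oplus\Kee x^*,
\]
in which $x$ is central and $x^*$ acts as $\sD$. This is the \textit{double extension}, or \textit{$\sD$-extension}, of $\fa$. For superalgebras the construction was developed in \cite{BB,BBB,ABB,ABB2}, and for characteristic $2$ in \cite{BeBou}.

\subsection{Double extensions of restricted Lie (super)algebras}
The main theorem of Benayadi, Bouarroudj and Hajli \cite{BBH} has two halves.
\begin{enumerate}
\item[(i)] If $\fa$ and $\sD$ are restricted, and $\sD$ satisfies the condition in Table \eqref{cases}, then the $p$-structure of $\fa$ extends to $\fg$ by explicit formulas.
\item[(ii)] An irreducible restricted NIS-(super)algebra of dimension $>1$ arises in this way if it has a homogeneous central element $x\neq0$ whose orthogonal complement is a $p$-ideal.
\end{enumerate}
In \cite{BBH} they are stated as three theorems and three converses, covering the cases below. The characteristic is arbitrary for Lie algebras and odd for superalgebras.
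\begin{equation}\label{cases}
\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\fa$ & $\sB$ & $\sD$ and $x^*$ & $x$ & Condition on $\sD$ & In \cite{BBH}\\ \hline
algebra & even & even & even & $p$-property \eqref{pprop} & \S 3.1\\ \hline
superalgebra & even & even & even & $p$-property \eqref{pprop} & \S 3.2\\ \hline
superalgebra & even & odd & odd & \eqref{star} & \S 3.2\\ \hline
superalgebra & odd & odd & even & none & \S 3.3\\ \hline
superalgebra & odd & even & odd & $p$-property \eqref{pprop} & \S 3.3\\ \hline
\end{tabular}
\end{equation}

The proof of (i) in \cite{BBH} expands each required identity $(\ad_f)^p=\ad_g$ on a general vector of $\fg$, and cancels the multiples of $x$ by means of auxiliary identities for $\sB$ and $\sD$. The computation is repeated for superalgebras. The proof of (ii) expands the identities again, and then treats inner and outer $\sD$ separately.

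Mao, Hao and Chen \cite{MHC} extended the theorem to Hom-Lie algebras by the same method. A symplectic analogue, with obstructions in restricted cohomology, is due to Bouarroudj, Ehret and Maeda \cite{BEM}.

\subsection{The proof, summary}
Our point is that the multiples of $x$ need not be computed. Suppose that $\fg$ is a Lie algebra and $p>2$, and put $T=(\ad_f)^p-\ad_g$. In the semidirect sum $\fg/\Kee x=\fa\rtimes\Kee x^*$, the required identities are the hypotheses of the theorem. So the image of $T$ lies in $\Kee x$. But $T$ is skew, being the difference of odd powers of skew operators, and a skew operator cannot have rank one. Hence $T=0$.

The same argument works for superalgebras. Only for $p=2$, and when $x$ and $x^*$ are both odd, is there one scalar left to evaluate. Reading the reduction modulo $x$ in the other direction gives the converse. In this way Theorems \ref{Main} and \ref{Conv} cover all the rows of Table \eqref{cases}.

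The statements, the use of Jacobson's theorem and the formula \eqref{si} are taken from \cite{BBH}. The decomposition in the proof of the converse is that of \cite{MR} and its superizations. That skew-symmetric matrices have even rank in odd characteristic is classical; we have not seen this fact used to lift $p$-structures. We quote only two results, both also quoted in \cite{BBH}: Jacobson's theorem, and the construction of $\fg$ as a NIS-(super)algebra, which involves no $p$-structure.

\section{Main definitions}
The ground field $\Kee$ is any field of characteristic $p>0$. We regard a Lie algebra as a Lie superalgebra with zero odd part. As in \cite{BBH}, if $p=2$, then all vectors, derivations and forms are even, and if $p=3$, then the axioms of a Lie superalgebra include $[a,[a,a]]=0$ for odd $a$.

\subsection{Restricted Lie (super)algebras}
A \textit{$p$-structure} on $\fa$ is a map $a\mapsto a^{[p]}$ from $\fa_\ev$ to itself such that, for all $a,b\in\fa_\ev$ and $\lambda\in\Kee$,
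\begin{gather}
(\ad_a)^p=\ad_{a^{[p]}}\quad\text{on all of $\fa$},\label{R1}\\
(\lambda a)^{[p]}=\lambda^pa^{[p]},\qquad (a+b)^{[p]}=a^{[p]}+b^{[p]}+\sum_{1\le i\le p-1}s_i(a,b).\label{R2}
\end{gather}
Here $is_i(a,b)$ is the coefficient of $t^{i-1}$ in $(\ad_{ta+b})^{p-1}(a)$. We then call $\fa$ \textit{restricted}. For superalgebras this is the $p|2p$-structure of \cite{BBH}: the $[2p]$-th power of an odd $a$ is by definition $(\frac12[a,a])^{[p]}$, so it needs no separate treatment.

A \textit{$p$-ideal} is an ideal whose even part is stable under $[p]$. A map $\phi$ is \textit{$p$-semilinear} if $\phi(\lambda a+b)=\lambda^p\phi(a)+\phi(b)$.

\begin{Theorem}[Jacobson]\label{Jac}
Suppose that $(e_j)$ is a basis of $\fa_\ev$ and that $(\ad_{e_j})^p=\ad_{f_j}$ on $\fa$ for some $f_j\in\fa_\ev$. Then $e_j\mapsto f_j$ extends uniquely to a $p$-structure on $\fa$.
\end{Theorem}

For Lie algebras see \cite[Ch.~V, \S 7]{J} or \cite[Ch.~2, Theorem 2.3]{SF}. For superalgebras apply that case to $\fa_\ev$. Since $p$-th powers of operators satisfy \eqref{R2}, the map $a\mapsto(\ad_a)^p-\ad_{a^{[p]}}\in\operatorname{End}(\fa)$ is $p$-semilinear. It vanishes on a basis, so \eqref{R1} holds.

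\subsection{Restricted derivations}
A homogeneous derivation $\sD$ of a restricted $\fa$ is \textit{restricted} if $\sD(a^{[p]})=(\ad_a)^{p-1}(\sD a)$ for all $a\in\fa_\ev$. An even $\sD$ has the \textit{$p$-property} if, for some $\gamma\in\Kee$ and $a_0\in\fa_\ev$,
\begin{equation}\label{pprop}
\sD^p=\gamma\sD+\ad_{a_0},\qquad \sD a_0=0.
\end{equation}
A NIS $\sB$ is \textit{$\sD$-invariant} if $\sB(\sD a,b)=-(-1)^{|\sD||a|}\sB(a,\sD b)$ for all homogeneous $a,b$ and, when $p=2$, also $\sB(\sD a,a)=0$ for all $a$.

\section{The main results}

\subsection{Double extensions}
We first recall the construction, writing all cases of Table \eqref{cases} in one formula. Let $\sD$ be a homogeneous derivation of $\fa$, and let $\sB$ be a $\sD$-invariant NIS on $\fa$. Put
\[
\sK=\Kee x,\qquad \sK^*=\Kee x^*,\qquad |x^*|=|\sD|,\qquad |x|=|\sD|+|\sB|,\qquad \varepsilon=(-1)^{|x||x^*|}.
\]
If $\sD$ is even, put $b_0=0$ and $\lambda_0=0$. If $\sD$ is odd, fix $b_0\in\fa_\ev$ and $\lambda_0\in\Kee$, with $\lambda_0=0$ for odd $x$. The construction requires
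\begin{equation}\label{adm}
\begin{array}{ll}
\sD^2=\ad_{b_0},\quad \sD b_0=0,\quad \sB(b_0,b_0)=0 &\text{if $\sD$ is odd},\\[1mm]
\sB(\sD a,[a,a]_\fa)=0\ \text{ for all odd $a\in\fa$} &\text{if $p=3$}.
\end{array}
\end{equation}

\begin{Theorem}[\cite{MR,BeBou,BB,BBB,ABB,ABB2}]\label{DE}
Under these assumptions, $\fg=\sK\oplus\fa\oplus\sK^*$ is a NIS-(super)algebra in which $x$ is central and, for $a,b\in\fa$,
\begin{equation}\label{br}
\begin{gathered}
{[a,b]}=[a,b]_\fa+\varepsilon\sB(\sD a,b)x,\\
[x^*,a]=\sD a-2(-1)^{|a|}\sB(a,b_0)x,\qquad [x^*,x^*]=2b_0+\lambda_0x.
\end{gathered}
\end{equation}
The form $\sB$ is extended to $\fg$ by making $x$ and $x^*$ orthogonal to $\fa$ and setting $\sB(x,x)=0$ and $\sB(x,x^*)=1$. The value $\sB(x^*,x^*)$ is $0$ if $p>2$ and arbitrary if $p=2$.
\end{Theorem}

From now on, $\ad$ and $[\cdot,\cdot]$ refer to $\fg$ unless marked with $\fa$. Note that $\sK^\perp=\sK\oplus\fa$, and that the $x$-coordinate of $u\in\sK^\perp$ is $\sB(u,x^*)$.

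For $a,b\in\fa_\ev$, let $i\sigma_i(a,b)$ be the coefficient of $t^{i-1}$ in $\sB\bigl(\sD(ta+b),(\ad^\fa_{ta+b})^{p-2}a\bigr)$. If $x$ is odd, then $\sigma_i=0$ by parity; otherwise $\varepsilon=1$. Since $x$ is central, only the outermost bracket in $(\ad_{ta+b})^{p-1}(a)$ contributes to the $x$-coordinate. Thus
\begin{equation}\label{si}
s_i^\fg(a,b)=s_i^\fa(a,b)+\sigma_i(a,b)x.
\end{equation}

\subsection{Reduction modulo the central element}
Call an even operator $T$ on $\fg$ \textit{skew} if $\sB(Tu,v)=-\sB(u,Tv)$ for all $u,v\in\fg$.

\begin{Lemma}\label{rank}
Let $T$ be skew, with $T(\fg)\subset\sK$. Then $T=0$ if and only if the scalar $\tau=\sB(Tx^*,x^*)$ is zero. This is always so, unless $p=2$ or both $x$ and $x^*$ are odd.
\end{Lemma}

\begin{proof}
If $u\in\sK^\perp$, then $\sB(Tu,v)=-\sB(u,Tv)=0$ for all $v$, so $Tu=0$. The only remaining value is $Tx^*=\tau x$. If $x^*$ is even, then $\tau=-\sB(x^*,Tx^*)=-\tau$. If $x^*$ is odd and $x$ is even, then $\tau=0$ because $T$ is even.
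\end{proof}

We shall apply the lemma to the operators
\[
T_{f,g}=(\ad_f)^p-\ad_g,\qquad f,g\in\fg_\ev.
\]
They are skew, because $\ad_f$ and $\ad_g$ are skew and $(-1)^p=-1$ in $\Kee$. They kill $x$, and they depend on $g$ only modulo $\sK$. Modulo $\sK$, the bracket \eqref{br} on $\fa$ is that of $\fa$, and $\ad_{x^*}$ acts on $\fa$ as $\sD$. So for any $a,a',a_0,c_0\in\fa_\ev$ and $\gamma\in\Kee$ we have:
\begin{equation}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|}\hline
f & g & T_{f,g}|_\fa \bmod\sK & T_{f,g}(x^*)\bmod\sK\\ \hline
a & a' & (\ad^\fa_a)^p-\ad^\fa_{a'} & \sD a'-(\ad^\fa_a)^{p-1}\sD a\\ \hline
x^* & a_0+\gamma x^* & \sD^p-\gamma\sD-\ad^\fa_{a_0} & \sD a_0\\ \hline
x & c_0 & -\ad^\fa_{c_0} & \sD c_0\\ \hline
\end{array}
\end{equation}
The second row is present only if $x^*$ is even, and the third only if $x$ is even.

For the two exceptional cases of Lemma \ref{rank}, we record the scalar $\tau$ of $T_{f,g}$. By invariance of $\sB$,
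\begin{equation}\label{tau}
\tau=-\sB\bigl((\ad_f)^{p-1}x^*,[f,x^*]\bigr)-\sB\bigl(g,[x^*,x^*]\bigr).
\end{equation}
When $x$ and $x^*$ are odd and $(f,g)=(a,a')$, the vector $[a,x^*]\equiv-\sD a\pmod{\sK}$ is odd, and \eqref{tau} becomes
\begin{equation}\label{tauodd}
\tau=\sB\bigl(\sD a,(\ad_a^\fa)^{p-2}\sD a\bigr)-2\sB(a',b_0).
\end{equation}

\subsection{The $p$-structures on double extensions}
The formulas for the $p$-structure involve a map $\sP\colon\fa_\ev\to\Kee$ such that
\begin{equation}\label{P}
\sP(\lambda a)=\lambda^p\sP(a),\qquad \sP(a+b)-\sP(a)-\sP(b)=\sum_{1\le i\le p-1}\sigma_i(a,b).
\end{equation}
This is the $*$-property of Evans and Fuchs \cite{EFu}. Solutions with any prescribed values on a basis are known to exist, cf.\ \cite[\S 4]{EFi}; for even $x$, the proof below produces them as well.

\begin{Theorem}[$p$-structure on a double extension, \cite{BBH}]\label{Main}
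Let $\fg$ be a $\sD$-extension of $\fa$, where $\fa$ and $\sD$ are restricted. If $\sD$ is even, assume the $p$-property \eqref{pprop}. If $x$ and $x^*$ are both odd, assume that
\begin{equation}\label{star}
2\sB(a^{[p]_\fa},b_0)=\sB\bigl(\sD a,(\ad_a^\fa)^{p-2}\sD a\bigr)\quad\text{for all $a\in\fa_\ev$}.
\end{equation}
If $x$ is even, take any $l,m\in\Kee$, any even central element $c_0$ of $\fa$ with $\sD c_0=0$, and any solution $\sP$ of \eqref{P}; solutions exist. If $x$ is odd, take $l=0$ and $\sP=0$.

Then $\fg$ has a unique $p$-structure such that
\begin{equation}\label{pg}
\begin{array}{rcll}
a^{[p]_\fg}&=&a^{[p]_\fa}+\sP(a)x &\text{for all $a\in\fa_\ev$},\\[1mm]
(x^*)^{[p]_\fg}&=&a_0+lx+\gamma x^* &\text{if $x^*$ is even},\\[1mm]
x^{[p]_\fg}&=&mx+c_0 &\text{if $x$ is even}.
\end{array}
\end{equation}
\end{Theorem}

\begin{proof}
Take $a'=a^{[p]_\fa}$ in Table \eqref{tab}. The hypotheses say that all its entries vanish. By Lemma \ref{rank}, the operators $T_{f,g}$ of the table are therefore zero, provided that $\tau=0$ in the two exceptional cases.

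\underline{The case where $x$ and $x^*$ are odd.} Only the first row is present, and \eqref{star} says that \eqref{tauodd} is zero.

\underline{The case where $p=2$.} Here \eqref{tau} reads $\tau=\sB([f,x^*],[f,x^*])$. This is zero for $f=x$ and $f=x^*$. For $f=a$ it is
\[
\sB(\sD a,\sD a)=\sB(\sD^2a,a)=\gamma\sB(\sD a,a)+\sB(a_0,[a,a]_\fa)=0.
\]

Now choose a basis $(e_j)$ of $\fa_\ev$ and any scalars $t_j$, with $t_j=0$ if $x$ is odd. Theorem \ref{Jac} gives a unique $p$-structure on $\fg$ that satisfies the last two lines of \eqref{pg} and $e_j^{[p]_\fg}=e_j^{[p]_\fa}+t_jx$. Put $Q(a)=a^{[p]_\fg}-a^{[p]_\fa}$ for $a\in\fa_\ev$. Subtracting \eqref{R2} for $\fa$ from \eqref{R2} for $\fg$ and using \eqref{si}, we get
\[
Q(\lambda a)=\lambda^pQ(a),\qquad Q(a+b)-Q(a)-Q(b)=\sum_i\sigma_i(a,b)x.
\]
Since $Q(e_j)=t_jx$, it follows that $Q(a)=\sP(a)x$, where $\sP$ solves \eqref{P} and $\sP(e_j)=t_j$. If $x$ is odd, then $\sP=0$ by parity. If $x$ is even, every solution of \eqref{P} is obtained in this way: two solutions differ by a $p$-semilinear map, so they coincide if they agree on a basis.
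\end{proof}

\subsection{The converse}
Let $x\ne0$ be a homogeneous central element of a NIS-(super)algebra $\fg$, and let $\sK=\Kee x$. By invariance, $[\fg,\fg]\subset\sK^\perp$, so $\sK^\perp$ is an ideal. If $\fg$ is irreducible and $\dim\fg>1$, then $\sB(x,x)=0$, since otherwise $\fg=\sK\oplus\sK^\perp$. If $\fg$ is restricted and $|x|\neq|\sB|$, then $\sK^\perp$ contains $\fg_\ev$ and so is a $p$-ideal. Hence the next theorem contains all three converses in \cite{BBH}.

\begin{Theorem}[Converse of Theorem \ref{Main}, \cite{BBH}]\label{Conv}
Let $(\fg,\sB)$ be a restricted NIS-(super)algebra. Let $x\ne0$ be a homogeneous central element such that $\sB(x,x)=0$ and $\sK^\perp$ is a $p$-ideal. Then $\fg$ is a $\sD$-extension of a restricted NIS-(super)algebra $\fa$, where $\sD$ is a restricted derivation of parity $|x|+|\sB|$. All hypotheses of Theorem \textup{\ref{Main}} hold, and the $p$-structure of $\fg$ has the form \eqref{pg}.
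\end{Theorem}

\begin{proof}
\underline{The decomposition.} This step is standard and does not involve the $p$-structure. Choose a homogeneous $x^*$ with $\sB(x,x^*)=1$. For $p>2$, the value $\sB(x^*,x^*)$ can be non-zero only if $x$ and $x^*$ are even, and we make it zero by subtracting $\frac12\sB(x^*,x^*)x$ from $x^*$. With $\fa=\{x,x^*\}^\perp$ we have $\fg=\sK\oplus\fa\oplus\Kee x^*$ and $\sK^\perp=\sK\oplus\fa$.

Identify $\fa$ with $\sK^\perp/\sK$. It inherits a bracket and a NIS, and $\ad_{x^*}$ induces a derivation $\sD$ of it. Write $[x^*,x^*]=2b_0+\lambda_0x$, where $b_0\in\fa_\ev$, taking $b_0=0$ and $\lambda_0=0$ for even $x^*$. Invariance gives the $x$-coordinates of the other brackets:
\begin{gather*}
\sB([a,b],x^*)=\varepsilon\sB(x^*,[a,b])=\varepsilon\sB(\sD a,b),\\
\sB([x^*,a],x^*)=-(-1)^{|a||x^*|}\sB(a,[x^*,x^*])=-2(-1)^{|a|}\sB(a,b_0).
\end{gather*}
So the bracket is \eqref{br}. The form on $\fa$ is $\sD$-invariant because $\sB$ is invariant and, for $p=2$, because $[a,a]=0$. The first line of \eqref{adm} follows, for odd $x^*$, from
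\[
2(\ad_{x^*})^2=\ad_{[x^*,x^*]},\qquad 0=[x^*,[x^*,x^*]]=2\sD b_0-4\sB(b_0,b_0)x.
\]
The second line is the $x$-coordinate of $[a,[a,a]]=0$. Thus $\fg$ is a $\sD$-extension of $\fa$.

\underline{The $p$-structure.} Since $\sK\oplus\fa$ is a $p$-ideal, the $[p]$-th powers of its even elements have no $x^*$-component. We can therefore use \eqref{pg} to \textit{define} $[p]_\fa$, $\sP$, $a_0$, $l$, $\gamma$, $m$ and $c_0$. For odd $x$, parity forces $l=0$ and $\sP=0$. By \eqref{si}, the $\fa$-component of \eqref{R2} for $\fg$ is \eqref{R2} for $[p]_\fa$, and its $x$-coordinate is \eqref{P}.

As $\fg$ is restricted, the operators $T_{f,g}$ of Table \eqref{tab}, with $a'=a^{[p]_\fa}$, are zero. The first row says that $[p]_\fa$ satisfies \eqref{R1} and that $\sD$ is restricted. The second is the $p$-property. The third says that $c_0$ is central in $\fa$ and $\sD c_0=0$. Finally, if $x$ and $x^*$ are odd, the vanishing of \eqref{tauodd} is \eqref{star}.
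\end{proof}

\section{Examples}
Both exceptions in Lemma \ref{rank} do occur for operators $T_{f,g}$. So the two evaluations of $\tau$ in the proof of Theorem \ref{Main} cannot be omitted.

\subsection{An abelian Lie algebra for $p=2$}
Let $\fa$ be abelian, with an orthonormal basis $e_1,e_2$ and the zero $2$-structure, and let $\sD$ interchange $e_1$ and $e_2$. Then $\sD$ is restricted and $\sB$ is $\sD$-invariant. The operator $T_{e_1,0}$ vanishes modulo $\sK$, but $T_{e_1,0}(x^*)=[e_1,e_2]=x$. Here $\sD^2=\mathrm{id}$, so $\sD$ does not have the $2$-property.

\subsection{An extension with odd $x$ and $x^*$ for $p>2$}
Let $\fa$ be purely even and abelian, with a basis of isotropic vectors $e,b_0$ such that $\sB(e,b_0)=1$. Put $e^{[p]}=e$ and $b_0^{[p]}=0$, and regard $\sD=0$ as an odd derivation. Conditions \eqref{adm} hold and $\sD$ is restricted. The operator $T_{e,e}$ vanishes modulo $\sK$, but $T_{e,e}(x^*)=-2x$. Thus \eqref{star} fails, and this $p$-structure of $\fa$ does not extend to $\fg$.

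\end{document}
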